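# Near-optimal online metric matching with polylogarithmic recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm for online bipartite matching in an arbitrary metric with $n$ servers. It always holds a $(1+\varepsilon)$-approximate matching and reassigns each client $O_\varepsilon(\log^2 n)$ times in expectation. More generally, it achieves ratio $(2k-1)(1+\varepsilon)$ with $O_\varepsilon(k\log^{2/k}n)$ reassignments. The previous guarantee for general metrics was ratio $O(\log n)$ with $O(\log n)$ reassignments. We also prove that no algorithm for general metrics has both constant ratio and constant amortized recourse.

## 1. Introduction

A set $S$ of $n\ge2$ servers in a metric space is known in advance. Clients $c_1,\dots,c_T$, with $T\le n$, arrive one at a time. Servers and clients may share locations. After arrival $t$, the algorithm must hold a matching $M_t$ of $C_t=\{c_1,\dots,c_t\}$ into $S$. Its cost $d(M_t)$ is the total length of its edges, and $\mathrm{OPT}_t$ is the minimum possible cost.

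A client is *reassigned* whenever its server changes. The *amortized recourse* is the number of reassignments per arrival. The client sequence is fixed independently of the algorithm's random choices.

### Previous results

Without recourse, the optimal deterministic ratio is $2n-1$ [8, 9]. The best randomized bounds are $O(\log^2 n)$ [1] and $\Omega(\log n)$ (see [11]). With recourse, the following was known.

* **General metrics.** Gupta, Krishnaswamy and Sandeep [6] gave a deterministic algorithm with ratio $O(\log n)$ and $O(\log n)$ reassignments per client. They proved that a deterministic algorithm with $O(1)$ reassignments per client has ratio $\Omega(\log n)$. They also pointed out the lack of good lower bounds for the general trade-off.
* **The line.** With $O(\log n)$ amortized recourse, ratio $3$ is achieved in [6], and a constant ratio independently by Megow and Nölke [10]. A recent preprint [16] obtains a constant ratio with $o(\log n)$ amortized recourse. Ratio $1+\varepsilon$ was known for the special class of alternating instances [10]. It is conjectured in [6] that constant ratio and constant recourse are possible together on the line.

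To our knowledge, no algorithm for general metrics, deterministic or randomized, was known to have constant ratio with even $n^{o(1)}$ recourse. Constant ratio with constant amortized recourse had not been ruled out either.

### New results

**Theorem 1.** For every $\varepsilon\in(0,1]$ and integer $k\ge1$ there is a randomized algorithm for arbitrary metrics such that, with probability one,
$$d(M_t)\le(2k-1)(1+\varepsilon)\,\mathrm{OPT}_t\qquad\text{for all }t,$$
and the expected number of reassignments of each client is
$$O\!\left(k\left(\frac{\log n}{\varepsilon}\right)^{2/k}\log\frac2\varepsilon\right).$$

The bound does not depend on the aspect ratio of the metric. For fixed $\varepsilon$, the comparison is as follows.

| Source | Metric | Ratio | Recourse |
|---|---|---|---|
| [6] | general | $O(\log n)$ | $O(\log n)$ |
| [6] | line | $3$ | $O(\log n)$ |
| $k=1$ | general | $1+\varepsilon$ | $O(\log^2n)$ |
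| $k=2$ | general | $3+\varepsilon$ | $O(\log n)$ |
| constant $k$ | general | $O(1)$ | $O(\log^\gamma n)$, any fixed $\gamma>0$ |
| $k\approx\log\log n$ | general | $O(\log\log n)$ | $O(\log\log n)$ |

To our knowledge the case $k=1$ is new even on the line. We can also make the recourse bound hold always and the cost bound hold in expectation.

**Theorem 2.** For every integer $k\ge1$ there is a randomized algorithm for arbitrary metrics that never reassigns a client more than $2k+2$ times and satisfies $\mathbb E\,d(M_t)=O(k\log^{2/k}n)\,\mathrm{OPT}_t$ for all $t$.

For fixed $k\ge3$, the lower bound of [6] shows that no deterministic algorithm has this guarantee. Both algorithms run in expected polynomial time, given real arithmetic and exponential random variables.

**Theorem 3.** For all constants $\alpha,\beta\ge1$ there is a finite metric space with $n$ servers, for some $n$, on which no randomized algorithm achieves both of the following on every client sequence:

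* $\mathbb E\,d(M_t)\le\alpha\,\mathrm{OPT}_t$ for all $t$;
* at most $\beta n$ reassignments in expectation.

Thus the analogue for general metrics of the conjecture in [6] is false.

### Approach

We follow the scheme that Guo, Kulkarni, Li and Xian [5] use for consistent $k$-median. They attach each arrival to the current solution and prove that the sum of all cost increments caused by arrivals is a small multiple of the optimum. They repair the solution only when the gain is a prescribed share of the cost, so the increments pay for all repairs.

For matching, the increments are the distances $d(c_t,s_t)$, where $s_t$ is the server newly brought into use. We need their sum to be small while $\{s_1,\dots,s_t\}$ remains a near-optimal server set. By [8, 9], a deterministic rule can be forced to make the sum linear in $n$ times the optimum.

We therefore put small random Lipschitz prices on the servers and follow the exact optimum of the priced problem. The increment $d(c_t,s_t)$ is then controlled by a derivative of the $t$-th marginal cost with respect to the noise. Integration by parts bounds this derivative by the marginal cost itself, and marginal costs telescope.

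Several ingredients are borrowed. Optimizing a perturbed objective follows Kalai and Vempala [7]. The prices draw on the exponential shifts of Miller, Peng and Xu [12] and on the telescoping of ball sizes in [4]. The repair schedules are standard batching schemes [2, 6].

## 2. Two facts about matchings

For a client set $C$ and a server set $Z$ of equal size, let $W(C,Z)$ be the minimum cost of a perfect matching between them. Both lemmas below are classical [8, 9]. Note also that $\mathrm{OPT}_t$ is nondecreasing in $t$.

**Lemma 4.** Let $M$ match $C$ onto $Z$, and let $P$ match $C'\subseteq C$ onto $Z'$. Then $C\setminus C'$ can be matched into $Z\setminus Z'$ at cost at most $d(M)+d(P)$.

*Proof.* From each client of $C\setminus C'$, follow edges of $M$ and $P$ alternately until reaching a server outside $Z'$. These paths are vertex-disjoint. Match the two ends of each path and apply the triangle inequality. ∎

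Given prices $g:S\to\mathbb R$, write $g(Z)=\sum_{s\in Z}g(s)$ and define
$$\Phi_t=\min_{Z\subseteq S,\ |Z|=t}\big(W(C_t,Z)+g(Z)\big),\qquad \Phi_0=0.$$
Number the servers $1,2,\dots$. Among the minimizers, let $Z_t$ be the one with the smallest value of $\sum_{s\in Z}2^s$.

**Lemma 5.** For all prices, $Z_{t-1}\subset Z_t$.

*Proof.* Let $M$ and $M'$ be optimal matchings onto $Z_{t-1}$ and $Z_t$, and suppose $s\in Z_{t-1}\setminus Z_t$. Every client covered by $M$ is covered by $M'$. So the alternating path in $M\cup M'$ starting at $s$ ends at a server $s'\in Z_t\setminus Z_{t-1}$.

Exchange the edges of $M$ and $M'$ along this path. The pairs (priced cost, tie-breaking value) of the two matchings change by opposite vectors, and these vectors are nonzero because $s\neq s'$. One pair therefore decreases lexicographically, a contradiction. ∎

## 3. Choosing the servers

Put $L=\lceil\log_2n\rceil+1$, so that $2^L\ge2n$ and $L\le n$.

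**Proposition 6.** There is an absolute constant $\kappa\ge1$ with the following property. Given $\delta\in(0,1]$, $U>0$ and a set $S$ of at most $n$ servers, a randomized online procedure selects a new server $s_t$ at each arrival. For every fixed client sequence with $\mathrm{OPT}_T\le U$:

1. with probability one, $W(C_t,\{s_1,\dots,s_t\})\le(1+\delta)\mathrm{OPT}_t$ for all $t$;
2. $\mathbb E\sum_{t\le T} d(c_t,s_t)\le\kappa L^2U/\delta$.

### 3.1 The procedure

Let $R=\{2^aU/n:0\le a<L\}$ be the set of *scales*. Its largest element is at least $U$. For $r\in R$ and $z\in S$, draw independent exponential variables $\theta_{r,z}$ of mean one. We ignore the null event that two of them coincide.

For $x\in S$, let $B(x,\rho)=\{z\in S:d(x,z)\le\rho\}$, and define
$$h_r(x,\rho)=\max_{z\in B(x,\rho)}\theta_{r,z},\qquad G_r(x)=\int_r^{2r}h_r(x,\rho)\,d\rho,\qquad G=\sum_{r\in R}G_r .$$
The prices are
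$$g=-\eta\,G,\qquad \eta=\frac{\delta}{108L}.$$

Call $z$ an *$r$-leader of $x$* if it attains the maximum defining $h_r(x,\rho)$ for some $\rho\in[r,2r]$. Let $\Lambda_r(x)$ be the set of $r$-leaders of $x$, and put
$$\lambda(x)=\sum_{r\in R}|\Lambda_r(x)|,\qquad Y(x)=\sum_{r\in R}\big(h_r(x,4r)-h_r(x,r)\big).$$
Let $\mathcal G$ be the event that all the variables $\theta_{r,z}$, $\lambda(x)$ and $Y(x)$ are at most $12L$. This event does not depend on the clients.

The procedure resamples $\theta$ until $\mathcal G$ holds, and then keeps $g$ fixed. At time $t$ it outputs the unique server $s_t\in Z_t\setminus Z_{t-1}$.

In the rest of this section, $\Pr$ and $\mathbb E$ refer to the *unconditioned* product distribution of $\theta$. The quantities $\Phi_t$ and $s_t$ are defined for every $\theta$.

### 3.2 The prices are Lipschitz

**Lemma 7.** $\Pr(\mathcal G^c)\le1/(8n^2)$.

*Proof.* We show that each variable $X$ in the definition of $\mathcal G$ satisfies $\mathbb E e^{X/2}\le e^{2L}$. For $X=\theta_{r,z}$, this expectation equals $2$.

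For $\lambda(x)$, order the servers by distance from $x$, breaking ties in a fixed way. Let $N=|B(x,r)|$ and $N'=|B(x,2r)|$. An $r$-leader either has the largest value among the first $N$ servers, or is a record (larger than all earlier values) at a position in $(N,N']$. For independent, identically distributed continuous variables, records occur independently, with probability $1/i$ at position $i$. Hence
$$\mathbb E\,2^{|\Lambda_r(x)|}\le2\prod_{i=N+1}^{N'}\Big(1+\frac1i\Big)=2\,\frac{N'+1}{N+1}\le2\,\frac{|B(x,2r)|}{|B(x,r)|}.$$
Different scales are independent and the ratios telescope. So $\mathbb Ee^{\lambda(x)/2}\le\mathbb E2^{\lambda(x)}\le2^Ln\le e^{2L}$.

For $Y(x)$, let $N=|B(x,r)|$, $N'=|B(x,4r)|$ and $X_r=h_r(x,4r)-h_r(x,r)$. By memorylessness, a fresh exponential variable exceeds the maximum of $N$ others by more than $u\ge0$ with probability $e^{-u}/(N+1)$. A union bound gives $\Pr(X_r>u)\le e^{-u}(N'-N)/(N+1)$. Therefore
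$$\mathbb Ee^{X_r/2}=1+\frac12\int_0^\infty e^{u/2}\Pr(X_r>u)\,du\le\frac{N'+1}{N+1}\le\frac{|B(x,4r)|}{|B(x,r)|}.$$
Multiplying over the scales gives $\mathbb Ee^{Y(x)/2}\le n^2\le e^{2L}$.

By Markov's inequality, each variable exceeds $12L$ with probability at most $e^{-4L}\le(2n)^{-4}$. There are at most $nL+2n\le2n^2$ variables. ∎

**Lemma 8.** On $\mathcal G$, the function $g$ is $(\delta/3)$-Lipschitz.

*Proof.* Let $x,y\in S$ and $u=d(x,y)$. Then $h_r(x,\rho)\le h_r(y,\rho+u)$. For $r\ge u$ this gives
$$G_r(x)-G_r(y)\le\int_{2r}^{2r+u}h_r(y,\rho)\,d\rho-\int_r^{r+u}h_r(y,\rho)\,d\rho\le u\big(h_r(y,4r)-h_r(y,r)\big).$$
These scales contribute at most $uY(y)\le12Lu$ in total.

For $r<u$ we have $G_r(x)-G_r(y)\le12Lr$, and these scales sum to at most $2u$. So $G$ is $36L$-Lipschitz, and $36L\eta=\delta/3$. ∎

*Proof of Proposition 6(1).* Assume $\mathcal G$. Write $W_t=W(C_t,Z_t)$, and let $Z^*$ be the server set of an unpriced optimal matching of $C_t$. Pair the servers of $Z^*$ and $Z_t$ through their common clients. The optimality of $Z_t$ and Lemma 8 give
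$$W_t\le\mathrm{OPT}_t+g(Z^*)-g(Z_t)\le\mathrm{OPT}_t+\tfrac\delta3(\mathrm{OPT}_t+W_t).$$
The claim follows because $(1+\delta/3)/(1-\delta/3)\le1+\delta$ for $\delta\le1$. ∎

By Lemma 4, we also have on $\mathcal G$
$$d(c_t,s_t)\le W_t+W_{t-1}\le4U.\tag{1}$$

### 3.3 Raising the leaders

For $x\in S$ and a Lipschitz function $F$ of $\theta$, define almost everywhere
$$D_xF=\sum_{r\in R}\ \sum_{z\in\Lambda_r(x)}\frac{\partial F}{\partial\theta_{r,z}}.$$

**Lemma 9.** For almost every $\theta$ and all $x,y\in S$, the quantity $\Gamma(x,y)=D_x[G(x)-G(y)]$ is nonnegative. If moreover $d(x,y)\le5U$, then
$$d(x,y)\le8\,\Gamma(x,y)+4U/n.$$

*Proof.* The derivative $\partial G(y)/\partial\theta_{r,z}$ is the measure of the set of $\rho\in[r,2r]$ at which $z$ attains $h_r(y,\rho)$. So scale $r$ contributes exactly $r$ to $D_x[G(x)]$, and between $0$ and $r$ to $D_x[G(y)]$. The latter contribution is $0$ when $d(x,y)>4r$, since then $B(x,2r)$ and $B(y,2r)$ are disjoint. Thus
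$$\Gamma(x,y)\ge\sum_{r\in R:\ 4r<d(x,y)}r\ \ge0.$$

The second claim is immediate if $d(x,y)\le4U/n$. Otherwise let $r$ be the largest scale in the sum. Either $2r\in R$, and then $8r\ge d(x,y)$ by maximality, or $r\ge U$, and again $8r\ge d(x,y)$. ∎

**Lemma 10.** If $F$ is bounded, nonnegative and Lipschitz, then $\mathbb E[D_xF]\le\mathbb E[\lambda(x)F]$.

*Proof.* Fix $(r,z)$ and all coordinates except $u=\theta_{r,z}$. Raising $u$ cannot stop $z$ from being a leader. So the set of $u$ for which $z\in\Lambda_r(x)$ is either empty or a half-line starting at some $\tau\ge0$. In the second case,
$$\int_\tau^\infty F'(u)e^{-u}\,du=\int_\tau^\infty F(u)e^{-u}\,du-F(\tau)e^{-\tau}\le\int_\tau^\infty F(u)e^{-u}\,du.$$
Hence $\mathbb E[\mathbf 1_{z\in\Lambda_r(x)}\,\partial F/\partial\theta_{r,z}]\le\mathbb E[\mathbf 1_{z\in\Lambda_r(x)}F]$. Sum over $r$ and $z$. ∎

### 3.4 Proof of Proposition 6(2)

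Let $x_t$ be a server nearest to $c_t$, whether used or not. It does not depend on $\theta$. Define the normalized marginal cost
$$m_t=\Phi_t-\Phi_{t-1}-g(x_t)+d(c_t,x_t).$$
This is a Lipschitz, piecewise affine function of $\theta$.

**Step 1: on $\mathcal G$, every $m_t\ge0$ and $\sum_tm_t\le4U$.**

Let $s$ be the partner of $c_t$ in a matching attaining $\Phi_t$. Deleting this edge leaves a matching of $C_{t-1}$. Since $g$ is $1$-Lipschitz,
$$\Phi_t-\Phi_{t-1}\ge d(c_t,s)+g(s)\ge g(x_t)-d(c_t,x_t),$$
so $m_t\ge0$.

Next let $o_t$ be the partner of $c_t$ in an unpriced optimal matching of $C_T$. We have $d(c_t,x_t)\le d(c_t,o_t)$, and hence $d(o_t,x_t)\le2d(c_t,o_t)$. Telescoping and using $\Phi_T\le\sum_t(d(c_t,o_t)+g(o_t))$, we get
$$\sum_tm_t\le\sum_t\big(d(c_t,o_t)+g(o_t)-g(x_t)+d(c_t,x_t)\big)\le4\,\mathrm{OPT}_T\le4U.$$

**Step 2: almost everywhere, $D_{x_t}m_t=\eta\,\Gamma(x_t,s_t)\ge0$.**

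Take a point $\theta$ at which $g$, $\Phi_t$ and $\Phi_{t-1}$ are differentiable, and hold $Z=Z_t(\theta)$ fixed. The function $W(C_t,Z)+g(Z)-\Phi_t$ is nonnegative everywhere and vanishes at $\theta$, so its gradient vanishes there. Thus $\nabla\Phi_t=\sum_{s\in Z_t}\nabla g(s)$, where gradients are taken in $\theta$. The same holds for $t-1$.

By Lemma 5, $\nabla m_t=\nabla g(s_t)-\nabla g(x_t)$. The claim now follows from $g=-\eta G$ and Lemma 9. This step does not assume $\mathcal G$.

**Step 3: integration by parts.**

Let $F_t=\min\{\max\{m_t,0\},4U\}$. Almost everywhere, $\nabla F_t=\nabla m_t$ where $m_t\in[0,4U]$, and $\nabla F_t=0$ elsewhere. By Steps 1 and 2, we have $F_t=m_t$ on $\mathcal G$, and almost everywhere
$$D_{x_t}F_t\ge\mathbf 1_{\mathcal G}\,\eta\,\Gamma(x_t,s_t).$$
Apply Lemma 10 to each $F_t$. We have $\lambda(x_t)\le12L$ on $\mathcal G$, and $\lambda(x_t)\le nL$ always. So
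$$\eta\,\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_t\Gamma(x_t,s_t)\Big]\le\sum_t\mathbb E[\lambda(x_t)F_t]\le12L\cdot4U\cdot\Pr(\mathcal G)+n\cdot nL\cdot4U\cdot\Pr(\mathcal G^c).$$
By Lemma 7, the last term is at most $LU/2$, and $\Pr(\mathcal G)\ge1/2$. Therefore
$$\mathbb E\Big[\sum_t\Gamma(x_t,s_t)\,\Big|\,\mathcal G\Big]\le\frac{49LU}{\eta}.$$

On $\mathcal G$, inequality (1) gives $d(x_t,s_t)\le5U$. Lemma 9 then yields
$$d(c_t,s_t)\le d(c_t,x_t)+8\,\Gamma(x_t,s_t)+4U/n.$$
Since $\sum_td(c_t,x_t)\le U$, we conclude that
$$\mathbb E\Big[\sum_td(c_t,s_t)\,\Big|\,\mathcal G\Big]\le5U+\frac{392LU}{\eta}=O\!\left(\frac{L^2U}{\delta}\right).\qquad∎$$

## 4. Paying for repairs with the increments

We continue to assume that a bound $U\ge\mathrm{OPT}_T$ is known. Run the procedure of Proposition 6.

When $c_t$ arrives, the pair $(c_t,s_t)$ becomes *pending*. If the total length of the pending pairs now exceeds $\delta U$, they form a new *block* and cease to be pending. Let $Q$ be the final number of blocks. By Proposition 6(2),
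$$\mathbb EQ\le K:=\kappa L^2/\delta^2.$$

The matching we hold is defined as follows. Each pending client $c_i$ is matched to $s_i$. The blocks are partitioned into *intervals* of consecutive blocks. Within each interval, we use a fixed minimum-cost perfect matching between its clients and its servers.

At time $t$ the costs are bounded as follows.

* The pending pairs cost at most $\delta U$.
* The first interval is a prefix of the sequence of pairs, so it costs at most $(1+\delta)\mathrm{OPT}_t$.
* Every other interval is a difference of two prefixes, so by Lemma 4 it costs at most $2(1+\delta)\mathrm{OPT}_t$.

A client is reassigned only when its block enters a new interval.

It remains to choose the intervals. Put $b=\lceil K^{1/k}\rceil$ and
$$J=(k-1)(b-1)+Q/b^{k-1},\qquad\text{so that}\quad\mathbb EJ\le kb.$$
When there are $q$ blocks, let $q_i=b^i\lfloor q/b^i\rfloor$ for $0\le i<k$, and let $q_k=0$. The blocks with numbers in $(q_{i+1},q_i]$ have *level* $i$. Each $q_i$ is nondecreasing in $q$, so the level of a block never decreases.

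**Schedule A.** Each nonempty level is one interval.

There are at most $k$ intervals, so with probability one
$$d(M_t)\le(2k-1)(1+\delta)\mathrm{OPT}_t+\delta U.\tag{2}$$
While a given block has level $i<k-1$, the value $q_{i+1}$ is fixed and $q_i$ takes at most $b-1$ values. While it has level $k-1$, the value $q_{k-1}$ takes at most $Q/b^{k-1}$ values. So each client is reassigned at most $J$ times, which is at most $kb$ in expectation.

**Schedule B.** Each level $i$ is cut into intervals of exactly $b^i$ blocks.

The interval containing a block is now determined by the block's level. So each client is reassigned at most $k$ times. There are at most $J$ intervals, and hence
$$\mathbb E\,d(M_t)\le2kb(1+\delta)\mathrm{OPT}_t+\delta U.\tag{3}$$

## 5. Removing the bound $U$

While $\mathrm{OPT}_t=0$, match each client permanently to a free server at its own location. Such a server exists because the optimum is zero. Permanently matched clients and servers are called *retired*.

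For $p\in\mathbb Z$, *phase $p$* consists of the arrivals with $4^{p-1}<\mathrm{OPT}_t\le4^p$. Let $w=\lceil\log_4(8/\delta)\rceil$. At the first arrival of a phase $p$, do the following.

1. Process the nonempty phases $h\le p-w$ that are not yet retired, in increasing order. Retire the clients of phase $h$ using a minimum-cost matching into the unretired servers, with ties broken deterministically.
2. Start a fresh copy of the algorithm of Section 4 on the unretired servers, with $U=2\cdot4^p$. Feed it all unretired clients in order of arrival, in simulation, and adopt the resulting matching. Use this copy for the rest of the phase.

The phases and the retirements depend only on the input. Each copy therefore runs on a fixed instance, as Proposition 6 requires.

**Cost of the retired clients.** Let $P$ be the matching of the retired clients. We claim that $d(P)\le2\cdot4^h$ just after phase $h$ is retired.

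By induction, its cost just before is some $f\le2\cdot4^{h-1}$. Apply Lemma 4 to that matching and an optimal matching of all clients up to the end of phase $h$. It shows that the new edges cost at most $4^h+f$. The total is at most $4^h+2f\le2\cdot4^h$, as claimed.

Consequently, at every time $t$ in phase $p$,
$$d(P)\le2\cdot4^{p-w}\le\delta\,\mathrm{OPT}_t.$$
By Lemma 4 again, the optimum $\mathrm{OPT}'_t$ of the unretired instance satisfies
$$\mathrm{OPT}'_t\le(1+\delta)\mathrm{OPT}_t\le U\le8\,\mathrm{OPT}_t.$$
In particular, $U$ is a valid bound throughout the phase.

**Recourse.** A client of phase $h$ is unretired only during phases $h,\dots,h+w-1$. Apart from reassignments made within these at most $w$ copies, it is reassigned at most $w-1$ times at restarts and once at retirement.

*Proof of Theorem 1.* Use Schedule A with $\delta=\varepsilon/12$. By (2), the total cost is at most
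$$\big(\delta+(2k-1)(1+\delta)^2+8\delta\big)\mathrm{OPT}_t\le(2k-1)(1+12\delta)\,\mathrm{OPT}_t.$$
Each client is reassigned at most $w(kb+1)$ times in expectation. Here $w=O(\log(2/\varepsilon))$ and $b=O((\varepsilon^{-1}\log n)^{2/k})$. ∎

*Proof of Theorem 2.* Use Schedule B with $\delta=1$, so that $w=2$. Each client is reassigned at most $w(k+1)=2k+2$ times. By (3), the expected cost is at most $(8kb+9)\mathrm{OPT}_t=O(k\log^{2/k}n)\,\mathrm{OPT}_t$. ∎

## 6. Constant recourse is impossible

We now prove Theorem 3. Clients arrive in rounds of geometrically decreasing size, as in the lower bound of Peserico and Scquizzato for the line [13]. Each round forces transport along a new coordinate of $\ell_\infty$. The optimum serves all coordinates with the same edges. An algorithm that cannot afford to change its short edges must pay separately with longer ones. The final recursion is in the spirit of lower bounds for range queries [15].

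### 6.1 The instance

Let $A\ge2$ be an integer, to be chosen later. Let $\ell_a=4^a$, and equip the box $\Omega=\prod_{a=1}^A[-\ell_a,\ell_a]$ with the $\ell_\infty$ metric. Put $V=\mathrm{vol}(\Omega)/2$. We write $x(a)$ for the $a$-th coordinate of a point $x$.

The slice $\{x\in\Omega:x(a)=u\}$ is tiled by $N_a=V/\ell_a$ unit cubes of dimension $A-1$. Let $H_a(u)$ be the set of their centres.

The servers are the points of $H_1(0),\dots,H_A(0)$, so $n=\sum_aN_a\le V$. Draw independent uniform signs $\sigma_1,\dots,\sigma_A$. In round $a$, one client arrives at each point of $H_a(\sigma_a\ell_a)$.

**Lemma 11.** The optimum is always at most $3V$.

*Proof.* It suffices to consider the end of round $A$. By Kantorovich–Rubinstein duality [14] and the integrality of bipartite matching, the optimum equals the supremum of $\sum_cf(c)-\sum_sf(s)$ over $1$-Lipschitz functions $f$ on $(\mathbb R^A,\ell_\infty)$. By mollification we may take $f$ smooth, so that $\sum_a|\partial_af|\le1$ everywhere.

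Replace the value of $f$ at each of the $2n$ points by its integral over the corresponding unit cube. Each replacement changes the sum by at most $1/2$. For each $a$, the integrals of $f$ over the slices $x(a)=\sigma_a\ell_a$ and $x(a)=0$ differ by at most $\int_\Omega|\partial_af|$. So the optimum is at most
$$n+\int_\Omega\sum_a|\partial_af|\le n+2V\le3V.\qquad∎$$

Suppose that an algorithm has both guarantees in Theorem 3. Let $M^t$ be its matching after *round* $t$, with $M^0=\emptyset$. Expectations below are over the signs and the algorithm's random choices.

Let $\mu_t(\xi)$ be the expected total length of the edges of $M^t$ that are longer than $\xi$. Let
$$\chi(u,v)=\mathbb E\sum_{t=u+1}^v|M^t\,\triangle\,M^{t-1}|.$$
An arrival adds one edge and a reassignment changes two. The two guarantees therefore give
$$\mu_t(0)\le3\alpha V,\qquad\chi(0,A)\le(2\beta+1)V.\tag{4}$$
Put $y_a=36\alpha\ell_a$.

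### 6.2 Few changes force edges of intermediate length

**Lemma 12.** Let $0\le u<v\le A$ and $\xi\ge0$, and suppose that $\xi\,\chi(u,v)\le V/6$. Then for every $t\in(u,v]$,
$$\mu_t(\xi)\ge\mu_t(y_{u+1})+V/3.$$

*Proof.* Let $a=u+1$. For an edge $e=(c,s)$ define $\pi(e)=\sigma_a(c(a)-s(a))$. Then $|\pi(e)|\le\min\{d(c,s),2\ell_a\}$.

For $a'\ne a$, the $a$-th coordinates of the points of any set $H_{a'}(\cdot)$ sum to zero by symmetry. So the clients of rounds $1,\dots,t$ satisfy $\sum_c\sigma_ac(a)=N_a\ell_a=V$. Likewise, the $a$-th coordinates of all the servers sum to zero. The number of servers unused after round $t$ is $\sum_{a'>t}N_{a'}\le N_a/3$, so the $a$-th coordinates of the used servers sum to at most $V/3$ in absolute value. Hence
$$\sum_{e\in M^t}\pi(e)\ge2V/3.\tag{5}$$

We bound the expected contribution of two classes of edges to this sum.

*Edges of length at most $\xi$.* The matching $M^u$ is independent of $\sigma_a$, so the sum of $\pi$ over its edges of this class has expectation zero. The corresponding sum for $M^t$ differs from it by at most $\xi\,|M^t\triangle M^u|$. The expected contribution is thus at most $\xi\,\chi(u,v)\le V/6$.

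*Edges longer than both $\xi$ and $y_a$.* By (4), their expected number is at most $3\alpha V/y_a$. Each contributes at most $2\ell_a$, so the expected contribution is at most $V/6$.

The remaining edges have length in $(\xi,y_a]$. By (5) they contribute at least $V/3$ in expectation. So $\xi<y_a$, and their expected total length, which equals $\mu_t(\xi)-\mu_t(y_a)$, is at least $V/3$. ∎

### 6.3 Iteration

**Lemma 13.** For all integers $j,u\ge0$ and every $\xi\ge0$, there is an integer $v_j(\xi,u)>u$, depending only on $j,\xi,u,\alpha,\beta$, with the following property. If $A\ge v_j(\xi,u)$, then some $t\in(u,v_j(\xi,u)]$ satisfies $\mu_t(\xi)\ge jV/3$.

*Proof.* We use induction on $j$, starting with $v_0(\xi,u)=u+1$. Given $v_j$, let $m=\lceil6(2\beta+1)\xi\rceil+1$ and define
$$u_0=u,\qquad u_{i+1}=v_j(y_{u_i+1},u_i)\quad(0\le i<m),\qquad v_{j+1}(\xi,u)=u_m.$$
None of these numbers depends on $A$ or on the algorithm.

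Suppose $A\ge u_m$. By (4), some $i<m$ has $\chi(u_i,u_{i+1})\le(2\beta+1)V/m$, and therefore $\xi\,\chi(u_i,u_{i+1})\le V/6$. By induction, some $t\in(u_i,u_{i+1}]$ satisfies $\mu_t(y_{u_i+1})\ge jV/3$. For this $t$, Lemma 12 gives $\mu_t(\xi)\ge(j+1)V/3$. ∎

*Proof of Theorem 3.* Take an integer $j>9\alpha$ and let $A=\max\{2,v_j(0,0)\}$. Lemma 13 gives a round $t$ with $\mu_t(0)\ge jV/3>3\alpha V$. This contradicts (4). ∎

## 7. What remains open

Our algorithms are randomized and assume an oblivious adversary. We do not know whether a deterministic algorithm can achieve constant ratio with polylogarithmic recourse in general metrics. The lower bound in Theorem 3 grows extremely slowly with $n$, so the exact trade-off is not determined. Its proof uses unbounded dimension and does not decide the conjecture of [6] on the line.

## References

1. N. Bansal, N. Buchbinder, A. Gupta, J. Naor. A randomized $O(\log^2k)$-competitive algorithm for metric bipartite matching. *Algorithmica*, 2014.
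2. J. Bentley, J. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms*, 1980.
3. G. Călinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. SODA 2001.
4. J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *JCSS*, 2004. (Builds on the random partitions of [3].)
5. X. Guo, J. Kulkarni, S. Li, J. Xian. Consistent $k$-median: Simpler, better and robust. arXiv:2008.06101.
6. V. Gupta, R. Krishnaswamy, S. Sandeep. Permutation strikes back: The power of recourse in online metric matching. APPROX 2020; arXiv:1911.12778.
7. A. Kalai, S. Vempala. Efficient algorithms for online decision problems. *JCSS*, 2005.
8. B. Kalyanasundaram, K. Pruhs. Online weighted matching. *J. Algorithms*, 1993.
9. S. Khuller, S. Mitchell, V. Vazirani. On-line algorithms for weighted bipartite matching and stable marriages. *Theoret. Comput. Sci.*, 1994.
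10. N. Megow, L. Nölke. Online minimum cost matching with recourse on the line. APPROX 2020; arXiv:2001.03107.
11. A. Meyerson, A. Nanavati, L. Poplawski. Randomized online algorithms for minimum metric bipartite matching. SODA 2006.
12. G. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
13. E. Peserico, M. Scquizzato. Matching on the line admits no $o(\sqrt{\log n})$-competitive algorithm. ICALP 2021.
14. C. Villani. *Topics in Optimal Transportation*. AMS, 2003.
15. A. C. Yao. Space-time tradeoff for answering range queries. STOC 1982.
16. A constant-competitive algorithm for online metric matching on the line with $o(\log n)$ amortized recourse. arXiv:2612.15455, 2026.
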